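\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Kv}{\overline{K}_v}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{h_{\mathrm{Fal}}}
\DeclareMathOperator{\End}{End}
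\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Split reductions via Runge's method]{Split reductions of abelian surfaces with real multiplication via Runge's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shankar and Tang proved that an abelian surface with real multiplication over a number field has geometrically nonsimple reduction at infinitely many places. We give a short proof of their theorem, in the style of Runge's method. All the local estimates of the earlier proofs are replaced by the vanishing of a $3\times 3$ determinant and an elementary property of binary quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonsimple reductions of a surface with real multiplication}
Consider an absolutely simple abelian surface over a number field whose geometric endomorphism ring is commutative. After a finite extension of the field, its reduction is absolutely simple at a set of places of density one (see \cite{Zy}). Shankar and Tang showed that, in the presence of real multiplication, the complementary set is nevertheless infinite. Our purpose is to give a short proof of their result.

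\begin{maintheorem}[\cite{ST}]\label{main}
Let $K$ be a number field and $A/K$ an abelian surface such that $\End(A)\otimes\bQ$ contains a real quadratic field $F$. There are infinitely many finite places of $K$ at which $A$ has good reduction that is not absolutely simple.
\end{maintheorem}

\subsection{Related results}
Charles \cite{Ch} proved that two elliptic curves over a number field have geometrically isogenous reductions at infinitely many places. His method compares the growth of heights along Hecke orbits with the contribution of each single place. David, Fu and Wang \cite{DFW} have recently made his theorem quantitative.

The proof of Theorem~\ref{main} in \cite{ST} carries out this comparison on a Hilbert modular surface. It uses Borcherds products, equidistribution of Hecke orbits, Grothendieck--Messing theory, geometry of numbers, and bounds for the number of primes represented by a binary form. Shankar, Shankar, Tang and Tayou \cite{SSTT} and Tayou \cite{Tay} later treated all abelian surfaces, using the modularity of generating series of arithmetic special divisors and the circle method. We use none of these tools, and we do not recover that more general result.

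Several of our ideas come from earlier work. From \cite{Ch} and \cite{ST} we take the comparison of global and local heights and the role of binary quadratic forms. The use of \emph{compact} Hirzebruch--Zagier curves, which keeps cusps and bad reduction out of the way, is from \cite{ST}. So is the formula in Proposition~\ref{average}, which extends one of Autissier \cite{Au}; we prove it directly. Our special classes are the special endomorphisms of Kudla and Rapoport \cite{KR}, viewed in the N\'eron--Severi group. Lemma~\ref{gram} is an elementary form of the principle, made precise in \cite{GK} and \cite{KR}, that three independent special endomorphisms cannot be lifted far. Compare also \cite[Proposition 3.6(2)]{DFW}, which is proved by deformation theory, and the determinant argument of Goren and Lauter \cite{GL}. The first step in the proof of Proposition~\ref{ample} is the usual argument for the density of Noether--Lefschetz loci \cite[Proposition 17.20]{Vo}. Finally, the way we combine the local bounds is modeled on Runge's method for integral points; see \cite{Le}, and \cite{LF} for its use on moduli spaces of abelian surfaces.

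\subsection{The strategy of the proof}
Let $X$ be the minimal compactification of the Hilbert modular surface. The Nakai--Moishezon criterion provides a union $E$ of compact Hirzebruch--Zagier curves that supports an ample divisor. If Theorem~\ref{main} fails, there is a finite set of places $S$ such that all the surfaces isogenous to $A$ give $S$-integral points of $X\setminus E$. Their heights are then sums of local heights with respect to $E$ at the places above $S$.

Fix suitable primes $q_1<\dots<q_k$. For a large prime $p$, we choose isogenies
\[
A\xrightarrow{\ \deg p\ }B\xrightarrow{\ \deg q_i\ }B_i\qquad(1\le i\le k)
\]
and compare two estimates.
\begin{itemize}
\item \emph{Global.} For a good choice of $B$, each $B_i$ has Faltings height at least $\frac14\log p-O(1)$.
\item \emph{Local.} Let $n$ be $1$ or a prime. Given a place and a surface, there are at most four indices $i$ for which an isogeny of degree $nq_i$ leads to a point of local height greater than $C\log n+O(1)$. Here $C$ does not depend on $k$.
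\end{itemize}
The local estimate holds because such points force a single binary form to represent a bounded multiple of each corresponding $nq_i$, and the $q_i$ are chosen so that no binary form does this for five indices.

We apply the local estimate twice. For $A$ and $n=p$, it shows that after discarding $4\#S$ indices, all the local heights of the $B_i$ are at most $C\log p+O(1)$. For the conjugates of $B$ and $n=1$, it shows that at each place all but four of these local heights are $O(1)$. So the heights of the remaining $B_i$ add up to at most $C'\log p+O(1)$, with $C'$ independent of $k$. For large $k$ this contradicts the global estimate.

\subsection{Organization of the paper}
In \S\ref{sec-curves} we construct $E$. In \S\ref{sec-approx} we pass from points near $E$ to binary quadratic forms, and in \S\ref{sec-local} we deduce the local estimate. The global estimate and the proof of Theorem~\ref{main} are in \S\ref{sec-proof}.

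\subsection{Notation and conventions}\label{notation}
Let $D$ be the discriminant of $F$ and put $\theta=\sqrt D\in\cO_F$. An \emph{RM surface} is an abelian scheme of relative dimension two with an action of $\cO_F$. Isogenies and polarizations of RM surfaces are always $\cO_F$-linear. For a polarization $\mu$ we write $\chi(\mu)=\mu\cdot\mu/2$, so that $\deg\mu=\chi(\mu)^2$. Theorem~\ref{main} is unaffected by isogenies and by finite extensions of $K$, so we may assume that $A$ is an RM surface, and we may enlarge $K$.

Let $B$ be an RM surface over an algebraically closed field of characteristic zero. Then $\theta$ has the two eigenvalues $\pm\sqrt D$ on the Lie algebra of $B$. The polarizations of $B$ are the totally positive elements of an invertible $\cO_F$-module, in which $\cO_F\mu$ has index $\chi(\mu)$ (see \cite[Chapter 2]{Go}). As the narrow class group is finite, we can fix $d=d(F)$ such that every such $B$ has a polarization with $\chi(\mu)\le d$. If $\fp$ lies above a prime $p$ split in $F$, then $\cO_F$ acts on $B[\fp]\cong\bF_p^2$ by scalars. The quotient of $B$ by any of the $p+1$ subgroups of order $p$ of $B[\fp]$ is therefore an RM surface.

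For a place $v$ of $K$, we write $\Kv$ for an algebraic closure of $K_v$. Its absolute value $|\cdot|_v$ extends the usual real or $\ell$-adic absolute value of $\bQ$. For finite $v$, we let $\cO_v$ be the valuation ring of $\Kv$, and for $0<\eps<1$ we put $\cO_{v,\eps}=\cO_v/\{a:|a|_v\le\eps\}$.

\section{Special classes and Hirzebruch--Zagier curves}\label{sec-curves}
We first collect the standard properties of special classes and of the curves which they define. We then show that the compact curves support an ample divisor.

\subsection{Special classes}
Let $B$ be an RM surface over a field or a local ring, and let $\NS(B)$ be the group of symmetric homomorphisms $B\to B^\vee$. By rigidity, a homomorphism is determined by its restriction to the geometric closed fiber. Intersection numbers are computed on that fiber.

\begin{defn}
A class $c\in\NS(B)$ is \emph{special} if $\theta^*c=-Dc$. We put $Q(c)=-c\cdot c/2\in\bZ$.
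\end{defn}

\begin{lemma}\label{special}
Let $\mu$ be a polarization of $B$ and let $\chi=\chi(\mu)$. The form $Q$ is positive definite on the special classes. If $c$ is special, the endomorphism $s_c=(\chi^2\mu^{-1})\circ c$ of $B$ satisfies
\[
s_c\theta=-\theta s_c,\qquad s_c^2=\chi^3Q(c).
\]
\end{lemma}

\begin{proof}
We may work over an algebraically closed field. Since $\deg\theta=D^2$ and $\theta^*\mu=D\mu$, we have $D^2(c\cdot\mu)=\theta^*c\cdot\theta^*\mu=-D^2(c\cdot\mu)$. Hence $c\cdot\mu=0$, and the first assertion is the Hodge index theorem. The relations $c\theta=-\theta^\vee c$ and $\mu\theta=\theta^\vee\mu$ give $s_c\theta=-\theta s_c$. By Riemann--Roch, the characteristic polynomial of $\mu^{-1}c$ is $\deg(t\mu-c)/\deg\mu=(t^2-Q(c)/\chi)^2$. Thus $(\mu^{-1}c)^2-Q(c)/\chi$ is nilpotent. It is also fixed by the positive Rosati involution, so it is zero.
\end{proof}

Fix a prime $\ell_0>d$ that is inert in $F$. We call a positive integer $m$ \emph{admissible} if $\ord_{\ell_0}m$ is odd.

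\begin{lemma}\label{quaternion}
Let $B$ be an RM surface over a field $k$, with a polarization $\mu$ and a special class $c\ne0$.
\begin{enumerate}
\item If $k=\overline{\bF}_\ell$, then $B$ is not simple.
\item If $\chi(\mu)\le d$ and $Q(c)$ is admissible, then $B$ has potentially good reduction at every discrete valuation of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $B$ is simple. By Lemma~\ref{special}, the division algebra $\Delta=\End(B)\otimes\bQ$ is not commutative. Define $B$ and its endomorphisms over a finite field $\bF_q$, with Frobenius $\pi$. By Tate's theorem \cite{Ta}, $\Delta$ has center $\bQ(\pi)$ and $[\Delta:\bQ(\pi)]^{1/2}[\bQ(\pi):\bQ]=4$. Its invariant at a finite place $w$ is $[\bQ(\pi)_w:\bQ_\ell]\,w(\pi)/w(q)$ if $w\mid\ell$, and is zero otherwise.

If $\pi$ is real, then $\pi^2=q$. If not, $\Delta$ is a quaternion algebra over an imaginary quadratic field. It must ramify at two places, so $\ell$ splits and $w(\pi)/w(q)=1/2$ for both $w\mid\ell$. In either case $\pi^2/q$ is a root of unity. By Tate's theorem again, $B$ is isogenous to the square of a supersingular elliptic curve, a contradiction.

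(2) The integer $\chi(\mu)^3Q(c)$ has odd valuation at $\ell_0$, so it is not a norm from $F$. Hence $\theta$ and $s_c$ generate a quaternion division algebra over $\bQ$. After a finite extension, $B$ has semistable reduction, and this algebra acts on the rational character group of the toric part. That space has dimension at most $2$, so it is zero.
\end{proof}

\subsection{The Hilbert modular surface}\label{moduli}
For $n\ge3$, let $\cH_n$ be the fine moduli scheme over $\bZ[1/n]$ of RM surfaces with a polarization satisfying $\chi(\mu)\le d$ and a basis of the $n$-torsion. It is finite over a finite union of Mumford's moduli schemes \cite[Chapter 7]{GIT}, and so it is quasi-projective. Let $Y=\cH_{12}\otimes\overline{\bQ}$, and let $\cB\to Y$ be the universal RM surface. By the choice of $d$, every RM surface over $\overline{\bQ}$ is a fiber $\cB_y$. We use the following classical facts (see \cite{vdG}, \cite{Go}, \cite{Chai}).

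The surface $Y$ is smooth, and each of its finitely many components is a quotient of $\bH^2$ by a group acting freely. It is a dense open subset of a normal projective surface $X$ over $\overline{\bQ}$, its minimal compactification, and $X\setminus Y$ is finite.

Over $\bH^2$, the groups $\{c\in H^2(\cB_z,\bZ):\theta^*c=-Dc\}$ form a constant lattice $L$ of rank four, on which $Q(c)=-c\cdot c/2$ is nondegenerate. Indeed, $L_\bR=W_1\otimes W_2$, where the $W_j\cong\bR^2$ are the eigenspaces of $\theta$ on $H^1(\cB_z,\bR)$. At $z=(z_1,z_2)$, the line $H^{2,0}$ is spanned by $(z_1,1)\otimes(z_2,1)$. Let $f_c(z)$ be the cup product of $c$ with this vector. Then $c\mapsto f_c$ is an isomorphism from $L_\bR$ onto the real span of $1,z_1,z_2,z_1z_2$. An element $c\in L$ is a special class on $\cB_z$ exactly when $f_c(z)=0$.

For $m\ge1$, the pairs $(y,c)$, with $c$ a special class on $\cB_y$ and $Q(c)=m$, form a finite $Y$-scheme. Its image $T(m)$ is a closed subset of $Y$. By the preceding description it is a union of curves, the Hirzebruch--Zagier curves. An \emph{admissible curve} is an irreducible component of $T(m)$ for an admissible $m$. By Lemma~\ref{quaternion}(2) and the valuative criterion, admissible curves are complete. They are therefore closed in $X$ and contained in its smooth locus, so they are Cartier divisors on $X$.

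\subsection{An ample divisor}

\begin{proposition}\label{ample}
Some sum of admissible curves, with positive multiplicities, is ample on $X$.
\end{proposition}

\begin{proof}
We work over $\bC$. Let $Z\subset X$ be an irreducible curve. We first show that $Z$ meets infinitely many admissible curves.

Suppose that finitely many admissible curves other than $Z$ are given. Choose a small open set $U\subset Y(\bC)$ that avoids them and meets $Z$ in a disc, and identify $U$ with an open subset of $\bH^2$. Let $(a_1+ib_1,a_2+ib_2)$ be a point of the disc, and put $u_j=(z_j-a_j)/b_j$. This point is the only common zero of $u_1-u_2$ and $u_1u_2+1$ in $\bH^2$. So for some $c\in L_\bR$, the function $f_c$ has a zero on the disc without vanishing identically there. By Hurwitz's theorem this is an open condition on $c$.

A nondegenerate quaternary form over $\bQ_{\ell_0}$ represents $\ell_0$ \cite[IV.2.2]{Se}. By weak approximation and scaling, we may therefore take $c\in L$ with $\ord_{\ell_0}Q(c)$ odd. A branch of $\{f_c=0\}$ through a point of the disc then lies on an admissible curve. This curve meets $Z$, and it differs from $Z$ and from the given curves. This proves our claim.

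The group of Cartier divisors on $X$ modulo numerical equivalence has finite rank \cite{Kl}. So there is a nontrivial relation among the admissible curves that meet $Z$ and differ from $Z$. Write it as $E_Z\equiv E'_Z$, where the two sides are effective and have no common component. Then $E_Z\cdot Z=E'_Z\cdot Z>0$. Moreover $E_Z$ is nef, since no curve is a component of both sides.

Choose finitely many of the $E_Z$ whose numerical classes span the same $\bQ$-vector space as all of them, and let $H$ be their sum. If $H\cdot Z=0$ for some curve $Z$, then each chosen divisor has degree zero on $Z$, because all are nef. This gives $E_Z\cdot Z=0$, which is false. So $H$ has positive degree on every curve. Since $H$ is effective, it also has positive self-intersection on every component of $X$. By the Nakai--Moishezon criterion \cite{Kl}, it is ample.
\end{proof}

Let $E\subset Y$ be the support of such a divisor. Fix an integer $R$ such that $E$ lies in the union of the $T(m)$ with $m\le R$ admissible. Fix an embedding $X\subset\bP^N$ for which $E=X\cap\{x_0=0\}$ as sets. We enlarge $K$ so that $Y\subset X\subset\bP^N$ are defined over $K$, with $Y=\cH_{12}\otimes K$. The \emph{local height} of a point $y=(x_0:\dots:x_N)\in Y(\Kv)$ is
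\[
\lambda_v(y)=\log\frac{\max_j|x_j|_v}{|x_0|_v}\in[0,\infty].
\]
Let $h$ be the absolute logarithmic Weil height on $\bP^N$. If $K'/K$ is finite and $y\in Y(K')$, the definition of $h$ gives
\begin{equation}\label{weil}
h(y)\le\sum_v\frac1{[K':K]}\sum_{\sigma:K'\to\Kv}\lambda_v(\sigma y),
\end{equation}
where $v$ runs over the places of $K$ and $\sigma$ over the $K$-embeddings. (We have dropped the weights $[K_v:\bQ_v]/[K:\bQ]\le1$.)

\section{Local heights and approximately special classes}\label{sec-approx}
A surface on $E$ carries a special class. We show that a surface near $E$ carries an approximate one, and that good enough approximate classes on one surface have a Gram matrix of rank at most two.

\subsection{Points with large local height}

\begin{defn}
Let $B$ be an RM surface over $\Kv$ and let $0<\eps<1$.
\begin{enumerate}
\item Let $v$ be finite. If $B$ has good reduction, an \emph{$\eps$-special class} on $B$ is a nonzero special class on the base change to $\cO_{v,\eps}$ of its model over $\cO_v$. If $B$ has bad reduction, it has no $\eps$-special classes.
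\item Let $v$ be archimedean. Write each $c\in H^2(B,\bZ)$ as $c'+c''$, with $c'\in H^{1,1}$ and $c''\in H^{2,0}\oplus H^{0,2}$. We call $c$ \emph{$\eps$-special} if $\theta^*c=-Dc$, $Q(c)>0$ and $|Q(c'')|\le\eps\,Q(c)$.
\end{enumerate}
\end{defn}

In both cases $Q(c)$ is a positive integer. If $\phi:B\to B'$ is an isogeny and $c$ is $\eps$-special on $B'$, then
\begin{equation}\label{pullback}
\phi^*c\text{ is $\eps$-special on $B$},\qquad Q(\phi^*c)=\deg\phi\cdot Q(c).
\end{equation}
For finite $v$, this holds because $B$ also has good reduction and $\phi$ extends to the models. For archimedean $v$, it holds because $\phi^*$ respects the Hodge decomposition and multiplies cup products by $\deg\phi$.

\begin{lemma}\label{near}
\leavevmode
\begin{enumerate}
\item For each place $v$ there is a constant $C_1(v)>0$ with the following property. If $0<\eps\le1/2$ and $y\in Y(\Kv)$ satisfies $\lambda_v(y)\ge C_1(v)\log(1/\eps)$, then $\cB_y$ has an $\eps$-special class $c$ with $Q(c)\le R$.
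\item For all but finitely many finite places $v$, if $y\in Y(\Kv)$ and $\lambda_v(y)>0$, then $\cB_y$ has good reduction and this reduction is not simple.
\end{enumerate}
\end{lemma}

We use the \L{}ojasiewicz inequality in the following form \cite{JKS}. Let $f_1,\dots,f_s$ be polynomials with a common zero, over an algebraically closed field with an absolute value (archimedean or not). Then there is $C>0$ such that every point $t$ of the closed unit polydisc lies within distance $C\max_j|f_j(t)|^{1/C}$ of a common zero.

\begin{proof}[Proof of Lemma~\ref{near}]
We scale projective coordinates to have sup norm $1$. The hypothesis in (1) then reads $|x_0(y)|_v\le\eps^{C_1(v)}$.

\emph{Archimedean places.} Let $\delta>0$. Apply the \L{}ojasiewicz inequality to $x_0$ and the equations of $X$. If $C_1(v)$ is large in terms of $\delta$, we obtain $y'\in E(\bC)$ within distance $\delta\eps$ of $y$. Let $c$ be a special class on $\cB_{y'}$ with $1\le Q(c)\le R$.

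Cover the compact set $E(\bC)$ by the interiors of finitely many closed coordinate balls in $Y(\bC)$, and trivialize $H^2$ over each ball. For small $\delta$, the points $y$ and $y'$ lie in a common ball. The special classes with $Q\le R$ at the points of this ball have bounded Hodge norm, so $c$ belongs to a fixed finite set. Its component $c''$ is a smooth function on the ball and vanishes at $y'$. Hence $|Q(c'')|=O(\delta\eps)$ at $y$, and $c$ is $\eps$-special on $\cB_y$ once $\delta$ is small enough.

\emph{Finite places.} Choose $n\in\{3,4\}$ prime to $v$. Fix an immersion $\cH_n\subset\bP^{N'}$ over $\bZ[1/n]$, and let $g:Y\to\cH_n$ be the forgetful map. We claim that $\cB_y$ has the required class as soon as
\begin{equation}\label{congruence}
g(y)\text{ and }g(y')\text{ have the same image in }\bP^{N'}(\cO_{v,\eps})\text{ for some }y'\in E(\Kv).
\end{equation}
Indeed, $\cB_{y'}$ has good reduction by Lemma~\ref{quaternion}(2), so $g(y')\in\cH_n(\cO_v)$. As $\cH_n$ is open in its closure, \eqref{congruence} implies that $g(y)\in\cH_n(\cO_v)$ too. It also implies that the models of $\cB_y$ and $\cB_{y'}$ become isomorphic RM surfaces over $\cO_{v,\eps}$. A special class on $\cB_{y'}$ with $1\le Q\le R$ extends to the model, and its reduction is the class we want.

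Let $\Gamma\subset\bP^N_K\times\bP^{N'}_K$ be the closure of the graph of $g$. Since $E\subset Y$, the points of $\Gamma$ with $x_0=0$ are exactly the $(y',g(y'))$ with $y'\in E$. Apply the \L{}ojasiewicz inequality to $x_0$ and the bihomogeneous equations of $\Gamma$, at the coordinates of $(y,g(y))$. For large $C_1(v)$ we obtain a common zero within distance $\eps$. Both of its coordinate vectors have norm $1$, because $\eps<1$. It therefore defines a point of $\Gamma$ with $x_0=0$, and \eqref{congruence} holds. This proves (1).

For (2), take $n=3$. Let $\Gamma_0$ be the subscheme $x_0=0$ of the closure of $\Gamma$ in $\bP^N\times\bP^{N'}$ over $\cO_K[1/3]$. For all but finitely many $v$, the projective scheme $\Gamma_0$ is flat at $v$, so each of its points over the residue field of $\cO_v$ lifts to $\cO_v$. If $\lambda_v(y)>0$, the reduction of $(y,g(y))$ is such a point. Thus \eqref{congruence} holds for some $\eps<1$. So $\cB_y$ has good reduction, the reduction has a nonzero special class, and Lemma~\ref{quaternion}(1) applies.
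\end{proof}

\subsection{The Gram matrix}

\begin{lemma}\label{gram}
There is a constant $C_2\ge1$, depending only on $D$ and $d$, with the following property. Let $B$ be an RM surface over $\Kv$, let $M\ge2$, and put $\eps=M^{-C_2}$. If $c_1,\dots,c_t$ are $\eps$-special classes on $B$ with $Q(c_i)\le M$, then the integer matrix $G=(-c_i\cdot c_j)$ is positive semidefinite of rank at most two.
\end{lemma}

\begin{proof}
\emph{Archimedean places.} The $c_i'$ lie in the $(-D)$-eigenspace of $\theta^*$ on the real part of $H^{1,1}=H^{1,0}\otimes H^{0,1}$. This eigenspace is a plane, since $\theta^*$ has eigenvalues $\pm\sqrt D$ on each factor. As in Lemma~\ref{special}, it is orthogonal to a polarization, so $Q$ is positive definite on it. Thus $G'=(-c_i'\cdot c_j')$ is positive semidefinite of rank at most two.

The form $Q$ is negative definite on the real part of $H^{2,0}\oplus H^{0,2}$. By Cauchy--Schwarz, the entries of $G-G'$ are at most $2\eps M$ in absolute value, and those of $G'$ are at most $4M$. So corresponding minors of $G$ and $G'$ of size at most three differ by $O(\eps M^3)$, which is less than $1$ for large $C_2$. The minors of $G$ are integers. Hence those of size three vanish and the principal ones are nonnegative, as required.

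\emph{Finite places.} By Lemma~\ref{special}, $G$ is positive semidefinite. In particular $|G_{ij}|\le2M$. Choose a polarization of $B$ with $\chi=\chi(\mu)\le d$. Over $\cO_{v,\eps}$, the endomorphisms $s_i=s_{c_i}$ anticommute with $\theta$ and satisfy $s_is_j+s_js_i=\chi^3G_{ij}$.

Let $\Theta\in M_2(\cO_v)$ be the matrix of $\theta$ on the Lie algebra of the model of $B$. Lift the matrix of $s_i$ on the Lie algebra from $M_2(\cO_{v,\eps})$ to some $S_i\in M_2(\cO_v)$, and put
\[
V_i=DS_i-\Theta S_i\Theta .
\]
Since $\Theta^2=D$, each $V_i$ anticommutes with $\Theta$. The matrices with this property form a plane over $\Kv$, because $\Theta$ has eigenvalues $\pm\sqrt D$. So the matrix with entries $\Tr(V_iV_j+V_jV_i)$ has rank at most two. Over $\cO_{v,\eps}$ we have $V_i\equiv2DS_i$, and therefore
\[
\Tr(V_iV_j+V_jV_i)\equiv8D^2\chi^3\,G_{ij}.
\]
Consequently every minor $a$ of size three of the integer matrix $8D^2\chi^3G$ satisfies $|a|_v\le\eps$. Its usual absolute value is $O(M^3)$. A nonzero integer satisfies $|a|\,|a|_v\ge1$, so $a=0$ for large $C_2$.
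\end{proof}

\section{Binary quadratic forms and the local estimate}\label{sec-local}
In this section we choose the auxiliary primes and prove the only local estimate that we need.

\subsection{The statement}

\begin{theorem}\label{local}
There are primes $q_1<q_2<\cdots$, all split in $F$, and for each place $v$ a constant $C_v>0$, with the following property. Let $k\ge1$, let $n$ be $1$ or a prime, and let $B$ be an RM surface over $\Kv$. Then there are at most four indices $i\le k$ for which there exist a point $y\in Y(\Kv)$ with
\[
\lambda_v(y)\ge C_v\log(Rnq_k)
\]
and an isogeny $B\to\cB_y$ of degree $nq_i$.
\end{theorem}

It is essential that $C_v$ does not depend on $k$, $n$ or $B$.

\subsection{The auxiliary primes}
Put $q_0=R$. By Dirichlet's theorem we can choose successively primes
\[
q_{i+1}\equiv-1\pmod{D\cdot(4R^2q_i^2)!}\qquad(i\ge0).
\]
Then $R<q_1<q_2<\cdots$. The character of a quadratic field is even if the field is real and odd if it is imaginary. So each of these primes splits in $F$. Likewise, $q_{i+1}$ is inert in every imaginary quadratic field whose discriminant has absolute value at most $4R^2q_i^2$.

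\begin{lemma}\label{binary}
Let $P$ be a lattice of rank at most two with a positive definite, integer-valued quadratic form $Q$. Let $n$ be $1$ or a prime. There are at most four indices $i\ge1$ such that $Q$ represents $nrq_i$ for some integer $1\le r\le R$.
\end{lemma}

\begin{proof}
We first show that there are at most two such indices when $n=1$. Suppose that
\[
Q(x)=rq_a,\qquad Q(y)=r'q_b,\qquad Q(z)=r''q_c,
\]
with $a<b<c$ and $1\le r,r',r''\le R$. The prime $q_b$ divides $Q(x)Q(y)$ exactly once. So $x$ and $y$ are not proportional, and they form a basis of $P\otimes\bQ$. Put $e=Q(x+y)-Q(x)-Q(y)$ and $\Delta=e^2-4Q(x)Q(y)$. Then $\Delta$ is a discriminant with $-4R^2q_b^2\le\Delta<0$, so $q_c$ is inert in $\bQ(\sqrt\Delta)$. If $z=\alpha x+\beta y$, then $Q(x)Q(z)$ is the norm of $\alpha Q(x)+\beta(e+\sqrt\Delta)/2$. This is impossible, since the inert prime $q_c$ divides $Q(x)Q(z)$ exactly once.

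Now let $n$ be prime. The form induced by $Q$ on $P/nP$ either vanishes identically or has at most two isotropic lines. Hence the vectors $x$ with $n\mid Q(x)$ lie in the union of at most two sublattices on which $Q/n$ is integer-valued. Apply the first case to $Q/n$ on each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Take $C_v=C_1(v)C_2$, and put $M=Rnq_k$ and $\eps=M^{-C_2}$. Let $I$ be the set of indices in question. For each $i\in I$, Lemma~\ref{near}(1) and \eqref{pullback} give an $\eps$-special class $c_i$ on $B$ with $Q(c_i)=nr_iq_i$ and $1\le r_i\le R$. By Lemma~\ref{gram}, the integer-valued form $(a_i)\mapsto Q(\sum a_ic_i)$ on $\bZ^I$ is positive semidefinite of rank at most two. The quotient of $\bZ^I$ by its radical is a lattice as in Lemma~\ref{binary}, and it represents all the $nr_iq_i$. So $\#I\le4$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}
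It remains to find surfaces isogenous to $A$ with large height, and to apply Theorem~\ref{local} to them.

\subsection{The Faltings height}
Let $\hF$ be the stable Faltings height. We use two of its basic properties.

The first is the isogeny formula \cite[Lemma 5]{Fa}. Let $\phi:B\to B'$ be an isogeny of semistable abelian varieties over a number field $K'$. Let $\cG$ be the kernel of its extension to the connected N\'eron models, and $\omega_\cG$ the pullback of $\Omega^1_{\cG/\cO_{K'}}$ along the zero section. Then
\begin{equation}\label{isogeny}
\hF(B')=\hF(B)+\frac12\log\deg\phi-\frac{\log\#\omega_\cG}{[K':\bQ]},
\qquad\text{and}\qquad
|\hF(B')-\hF(B)|\le\frac12\log\deg\phi .
\end{equation}

The second is the comparison with a Weil height (\cite[\S3]{Fa}; see also \cite[V.4]{FC}). Embed the coarse moduli space of principally polarized abelian varieties of a given dimension in projective space by Siegel modular forms of a suitable weight $\kappa$. If $h'$ is the resulting Weil height, then $|\hF-h'/\kappa|=O(\log(2+h'))$.

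\begin{lemma}\label{compare}
There is a constant $C_0>0$ such that $\hF(\cB_y)\le C_0(h(y)+1)$ for all $y\in Y(\overline K)$.
\end{lemma}

\begin{proof}
By Zarhin's trick, the abelian scheme $(\cB\times_Y\cB^\vee)^4$ has a principal polarization. It therefore defines a morphism $\psi$ from $Y$ to the moduli space above, in dimension $16$. On each member of a finite open cover of $Y$, this morphism is given by homogeneous polynomials, so $h'(\psi(y))=O(h(y)+1)$. By \eqref{isogeny} applied to the polarization, the fiber at $y$ has Faltings height at least $8\hF(\cB_y)-4\log d$. The comparison of heights gives the result.
\end{proof}

\begin{proposition}\label{average}
Let $p$ be an odd prime with $p\cO_F=\fp\fp'$ split, and assume that $A$ has good reduction at all places above $p$. As $G$ runs over the subgroups of order $p$ of $A[\fp]$,
\[
\sum_G\hF(A/G)=(p+1)\hF(A)+\frac{p-1}2\log p.
\]
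In particular, $\hF(A/G)\ge\hF(A)+\frac14\log p$ for some $G$.
\end{proposition}

\begin{proof}
Let $K'$ be a number field over which $A$ is semistable and all points of $A[\fp]$ are rational. Write $\cG$ for the group scheme attached to $A\to A/G$ in \eqref{isogeny}. It is \'etale away from $p$. So it suffices to prove that
\[
\prod_G\#(\omega_\cG\otimes\cO)=\#(\cO/p\cO)
\]
whenever $\cO$ is the completion of $\cO_{K'}$ at a place above $p$.

The action of $\cO_F\otimes\bZ_p=\bZ_p\times\bZ_p$ splits the formal group of $A$ over $\cO$ into two factors of finite height. Each has dimension one, since $\theta$ has distinct eigenvalues on the Lie algebra. Let $t$ be a parameter on the factor belonging to $\fp$. Its nonzero $p$-torsion points form the set $\Sigma$ of nonzero points of $A[\fp]$ that reduce to zero. As $[p](t)=pt+\cdots$, Weierstrass preparation shows that $\prod_{x\in\Sigma}t(x)$ generates $p\cO$.

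Over $\cO$, the group scheme $\cG$ is finite and flat, so it is the closure of $G$. Its identity component is thus cut out by the polynomial $t\prod_{x\in G\cap\Sigma}(t-t(x))$. Differentiating at $t=0$ gives
\[
\omega_\cG\otimes\cO\cong\cO\Big/\Big(\prod_{x\in G\cap\Sigma}t(x)\Big).
\]
Each point of $\Sigma$ lies in exactly one $G$, and the formula follows. The last assertion holds because $(p-1)/(2(p+1))\ge1/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Suppose that the theorem fails for $A$. Then there is a finite set $S$ of places of $K$ outside which $A$ has good, absolutely simple reduction. We include in $S$ the archimedean places and the exceptions to Lemma~\ref{near}(2). Isogenous surfaces have isogenous reductions, so that lemma gives
\begin{equation}\label{integral}
\lambda_v(y)=0\quad\text{whenever $v\notin S$, $y\in Y(\Kv)$, and $\cB_y$ is isogenous to $A_{\Kv}$.}
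\end{equation}
Fix an integer
\begin{equation}\label{choice}
k>4\#S+16\,C_0\sum_{v\in S}C_v .
\end{equation}
Let $p$ be one of the infinitely many primes to which Proposition~\ref{average} applies. Below, $O(1)$ denotes a quantity bounded independently of $p$.

Choose an isogeny $A\to B$ of degree $p$ with $\hF(B)\ge\hF(A)+\frac14\log p$. For $1\le i\le k$, let $B_i$ be the quotient of $B$ by a subgroup of order $q_i$ of $B[\fq_i]$, where $\fq_i$ is a prime of $F$ above $q_i$. Choose $y_i\in Y(\overline K)$ with $\cB_{y_i}\cong B_i$, and a finite extension $K'/K$ over which all these data are defined. By \eqref{isogeny} and Lemma~\ref{compare},
\begin{equation}\label{lower}
h(y_i)\ge\frac{\log p}{4C_0}-O(1)\qquad(1\le i\le k).
\end{equation}

Let $v\in S$. For every $K$-embedding $\sigma:K'\to\Kv$, there is an isogeny $A_{\Kv}\to\cB_{\sigma y_i}$ of degree $pq_i$, and its source does not depend on $\sigma$. By Theorem~\ref{local} for $A_{\Kv}$ and $n=p$, all but at most four indices $i$ satisfy
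\[
\lambda_v(\sigma y_i)<C_v\log(Rpq_k)\quad\text{for every }\sigma.
\]
Let $I$ be the set of indices for which this holds at every $v\in S$. Then $\#I\ge k-4\#S$.

Now fix $v\in S$ and $\sigma$. By Theorem~\ref{local} for $\sigma B$ and $n=1$, all but at most four indices $i$ satisfy $\lambda_v(\sigma y_i)<C_v\log(Rq_k)$. The two bounds together give
\[
\sum_{i\in I}\lambda_v(\sigma y_i)\le4C_v\log(Rpq_k)+kC_v\log(Rq_k)=4C_v\log p+O(1).
\]
Average over $\sigma$ and sum over $v\in S$. By \eqref{weil}, \eqref{integral} and \eqref{lower},
\[
\frac{k-4\#S}{4C_0}\log p-O(1)\le\sum_{i\in I}h(y_i)\le4\Big(\sum_{v\in S}C_v\Big)\log p+O(1).
\]
As $p\to\infty$, this contradicts \eqref{choice}. \qed

\end{document}
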